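\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathfrak{W}^{\mathfrak{g}}_{\mathfrak{n}}}
\newcommand{\Irr}{\mathrm{Irr}^{f}_{\mathfrak{n}}}
\newcommand{\Ind}{\mathrm{Ind}^{\mathfrak{g}}_{\mathfrak{n}}}

\begin{document}
\title[Block decomposition for Whittaker pairs]
{A short proof of the block decomposition for Whittaker pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batra and Mazorchuk on the
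block decomposition of the category of Lie algebra modules which are
locally finite over a subalgebra. It uses one equivariant map and the
Jordan--H\"older Theorem. With Engel's Theorem added, the same argument
describes the blocks for a Whittaker pair. The assertion that these are
indexed by characters is not true for every Whittaker pair, and we
prove it under a necessary and sufficient condition. As an application,
we recover the simple Whittaker modules in completed Verma modules,
together with their annihilators.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Whittaker modules over a semisimple complex Lie algebra were introduced
by Kostant in \cite{Ko}. The corresponding category, studied in
\cite{MD,MS}, splits according to the characters of a maximal nilpotent
subalgebra. In \cite{BM} Batra and Mazorchuk placed this fact in a
general framework. Let $\n$ be a subalgebra of a Lie algebra $\g$ which
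acts locally finitely on $\g/\n$. Their main structural result,
\cite[Theorem~9]{BM}, decomposes the category of all locally
$\n$-finite $\g$-modules into blocks, indexed by certain equivalence
classes of simple finite dimensional $\n$-modules. The aim of this note
is to prove that theorem, in full generality, in a simpler way.

The proof in \cite{BM} controls the composition factors of a whole
induced module. One first shows that induction preserves local
finiteness, using a PBW basis adapted to a countable filtration of
$\g/\n$. One then filters $U(\g)$ by degree, identifies the layers with
symmetric powers, and argues by induction over the tensor powers of
$\g/\n$. For associative algebras there are related results of Lepowsky
and McCollum \cite{LM}, of Drozd, Futorny and Ovsienko \cite{DFO} and,
closest to our setting, of Fillmore \cite[Section~3]{Fi}. There the
finiteness of induced modules, or of suitable bimodules, is a
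hypothesis, and the blocks are expressed through their composition
factors. For a pair of Lie algebras both still have to be worked out.
For Lie superalgebras see \cite{BCW} and the recent
\cite[Theorem~2.1]{CSS}, whose proof expands products in the enveloping
algebra into iterated commutators.

We avoid the structure of $U(\g)$ altogether. The summands are defined
by the action of $\n$ alone, and we check that they are preserved by
one element of $\g$ at a time. No PBW basis, symmetric power, induction
on degree or countability assumption is needed, and the theorem on
induced modules becomes a corollary. The idea behind the check is
classical. Equivariance of the action map $\g\otimes V\to M$ is the
usual reason, going back to Harish-Chandra, why vectors finite under a
subalgebra form a submodule, see \cite[Section~1.7]{Di}. All we add is
to read this map modulo $V$, where it factors through $\g/\n$, and to
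record composition factors.

For Whittaker pairs, \cite[Theorem~27]{BM} asserts further that the
equivalence relation is equality, and concludes that the blocks are
indexed by the characters of $\n$. \emph{This assertion is false in the
stated generality.} It rests on \cite[Proposition~13]{BM}, which is
contradicted by an example of Mazorchuk and Zhao
\cite[Example~12]{MZ}. They also proposed a revised setup, and we claim
no priority for the correction. We show that the blocks are indexed by
single characters exactly when the conclusion of that proposition holds
for $\n$, and we give counterexamples to the theorem as printed.

The note is organized as follows. Section~\ref{s2} contains the whole
proof of the block decomposition (Theorem~\ref{thm2}).
Section~\ref{s3} treats Whittaker pairs (Theorem~\ref{thm6}). In
Section~\ref{s4} we apply the same method to the simple modules
constructed in \cite{BM}. Statements from \cite{BM} and \cite{MZ} are
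numbered as in the arXiv versions.

\section{Locally finite modules}\label{s2}

\subsection{Types}\label{s2.1}

We work over $\CC$, with no restriction on dimensions. A module is
\emph{locally finite} if it is the sum of its finite dimensional
submodules. Throughout, $\n$ is a subalgebra of a Lie algebra $\g$ such
that the adjoint $\n$-module $\g/\n$ is locally finite. We write $\W$
for the category of $\g$-modules which are locally finite over $\n$,
and $\Irr$ for the set of isomorphism classes of simple finite
dimensional $\n$-modules.

Let $I\subset\Irr$. An $\n$-module has \emph{type $I$} if it is locally
finite and all composition factors of its finite dimensional submodules
lie in $I$. By the Jordan--H\"older Theorem, finite dimensional modules
of type $I$ are closed under submodules, quotients and extensions.
Hence every $\n$-module $M$ has a largest submodule $\Gamma_IM$ of type
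$I$, namely the sum of all finite dimensional ones, and submodules and
quotients of a module of type $I$ have type $I$. A module which has two
disjoint types is zero.

\subsection{The main lemma}\label{s2.2}

Call $I$ \emph{stable} if $(\g/\n)\otimes L$ has type $I$ for every
$L\in I$.

\begin{lemma}\label{lem1}
If $I$ is stable and $M$ is any $\g$-module, then $\Gamma_IM$ is a
$\g$-submodule of $M$.
\end{lemma}

\begin{proof}
Let $V\subset M$ be a finite dimensional $\n$-submodule of type $I$ and
let $x\in\g$. Choose an $\n$-submodule $X$ of $\g$ which contains $\n$
and $x$ and satisfies $\dim X/\n<\infty$. Since $\n V\subset V$, there
is a well-defined surjection
\begin{equation}\label{eq1}
(X/\n)\otimes V\longrightarrow (V+XV)/V,\qquad
(y+\n)\otimes v\longmapsto yv+V.
\end{equation}
The identity $a(yv)=[a,y]v+y(av)$, where $a\in\n$, shows that $V+XV$ is
an $\n$-submodule and that \eqref{eq1} is an $\n$-homomorphism.

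A composition series of $V$ filters the finite dimensional module
$(X/\n)\otimes V$ with subquotients
$(X/\n)\otimes L\subset(\g/\n)\otimes L$, where $L\in I$. These have
type $I$ by stability. So $(V+XV)/V$, and with it $V+XV$, is finite
dimensional of type $I$. In particular, $xV\subset\Gamma_IM$.
\end{proof}

\subsection{Blocks of $\W$}\label{s2.3}

As in \cite{BM}, let $\sim$ be the equivalence relation on $\Irr$
generated by the following rules:
\begin{enumerate}[(I)]
\item $L\sim S$ if $L$ and $S$ are composition factors of the same
indecomposable finite dimensional $\n$-module;
\item $L\sim S$ if $S$ is a composition factor of a finite dimensional
submodule of $(\g/\n)\otimes L$.
\end{enumerate}
For an equivalence class $I$ and $M\in\W$, let $M_I$ be the sum of the
images of all $\g$-homomorphisms
$\Ind N=U(\g)\otimes_{U(\n)}N\to M$, where $N$ is finite dimensional of
type $I$. The image of such a homomorphism is generated by the image of
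$N$, and every $\n$-homomorphism $N\to M$ extends to $\Ind N$. So $M_I$
is simply the $\g$-submodule generated by $\Gamma_IM$. The following
statement contains \cite[Theorem~9]{BM}.

\begin{theorem}\label{thm2}
Let $M,M'\in\W$, and let $I,J$ range over $\Irr/\!\sim$.
\begin{enumerate}[(i)]
\item $M_I=\Gamma_IM$. Thus $M_I$ is a $\g$-submodule of type $I$.
\item $M=\bigoplus_I M_I$.
\item $\mathrm{Hom}_{\g}(M_I,M'_J)=0$ whenever $I\neq J$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (II), every class is stable, so Lemma~\ref{lem1} gives (i).

As an $\n$-module, $M$ is a sum of finite dimensional indecomposable
submodules. By (I), each of them lies in some $M_I$. Hence
$M=\sum_IM_I$. The intersection $M_I\cap\sum_{J\neq I}M_J$ has both
type $I$ and type $\Irr\setminus I$, so it is zero. This gives (ii).

The image of a homomorphism $M_I\to M'_J$ has both type $I$ and type
$J$, which gives (iii).
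\end{proof}

The next statement is immediate from Lemma~\ref{lem1}. For $I=\Irr$ it
is \cite[Theorem~6]{BM}, the starting point of the original proof.

\begin{corollary}\label{cor3}
Let $I$ be stable. A $\g$-module generated by an $\n$-submodule of type
$I$ has type $I$. In particular, if $N$ has type $I$, then so does
$\Ind N$.
\end{corollary}

\section{Whittaker pairs}\label{s3}

\subsection{Stable sets for Whittaker pairs}\label{s3.1}

Put $\n_0=\n$ and $\n_{i+1}=[\n_i,\n]$. The pair $(\g,\n)$ is a
\emph{Whittaker pair} if $\bigcap_i\n_i=0$ and every element of $\n$
acts locally nilpotently on $\g/\n$. As in \cite{BM}, local finiteness
of $\g/\n$ is part of the definition. A \emph{character} of $\n$ is a
Lie algebra homomorphism $\lambda:\n\to\CC$. We denote the
corresponding one-dimensional module by $L_\lambda$ and abbreviate the
type $\{L_\lambda\}$ to $\lambda$.

We use Engel's Theorem in the following form: if a Lie algebra acts on
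a finite dimensional space by nilpotent operators, then all composition
factors are trivial.

\begin{proposition}\label{prop4}
For a Whittaker pair, $(\g/\n)\otimes L$ has type $\{L\}$ for every
$L\in\Irr$. Hence every subset of $\Irr$ is stable, and $\sim$ is
generated by {\rm (I)} alone.
\end{proposition}

\begin{proof}
By Engel's Theorem, a finite dimensional submodule $Y$ of $\g/\n$ has
only trivial composition factors. So $Y\otimes L$ is filtered by copies
of $L$.
\end{proof}

\subsection{Blocks and characters}\label{s3.2}

We need the classical weight decomposition for nilpotent Lie algebras
(see \cite[1.3.19]{Di}). It also follows from Lemma~\ref{lem1}.

\begin{lemma}\label{lem5}
Let $V$ be an indecomposable finite dimensional $\n$-module. Then $V$
has type $\lambda$ for some character $\lambda$ if and only if
$\n_iV=0$ for some $i$.
\end{lemma}

\begin{proof}
Suppose that $\n_iV=0$. The image $\mathfrak{m}$ of $\n$ in
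$\mathfrak{gl}(V)$ is nilpotent, so $(\mathfrak{m},\CC x)$ is a
Whittaker pair for each $x\in\mathfrak{m}$. By Lemma~\ref{lem1} and
Proposition~\ref{prop4} for this pair, the generalized eigenspaces of
$x$ are submodules of $V$. As $V$ is indecomposable, each $a\in\n$ has
just one eigenvalue on $V$, namely
$\lambda(a)=\mathrm{tr}_V(a)/\dim V$. This formula shows that $\lambda$
is a character. Engel's Theorem for the action $a\mapsto a-\lambda(a)$
shows that $V$ has type $\lambda$.

Conversely, if $V$ has type $\lambda$, then all operators
$a-\lambda(a)$ are strictly upper triangular in a suitable basis.
Scalars do not affect commutators, so $\n_iV=0$ for $i\geq\dim V$.
\end{proof}

Consider the following condition, which is the conclusion of
\cite[Proposition~13]{BM}:
\begin{equation}\tag{N}\label{eqN}
\text{every finite dimensional $\n$-module is annihilated by some $\n_i$.}
\end{equation}

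\begin{theorem}\label{thm6}
Let $(\g,\n)$ be a Whittaker pair.
\begin{enumerate}[(i)]
\item A module $M\in\W$ is the direct sum of its $\g$-submodules
$\Gamma_\lambda M$ if and only if each vector of $M$ is annihilated by
some $\n_i$.
\item The classes of $\sim$ are precisely the sets $\{L_\lambda\}$ if
and only if \eqref{eqN} holds. In this case $\sim$ is equality and
$M=\bigoplus_\lambda\Gamma_\lambda M$ for all $M\in\W$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces $\Gamma_\lambda M$ are $\g$-submodules by Lemma~\ref{lem1}
and Proposition~\ref{prop4}. Their sum is direct because their types
are disjoint. If $\n_iv=0$, then the ideal $\n_i$ annihilates the
finite dimensional module $U(\n)v$. By Lemma~\ref{lem5}, each
indecomposable summand of this module lies in some $\Gamma_\lambda M$.
Conversely, by the same lemma, each vector of
$\sum_\lambda\Gamma_\lambda M$ is annihilated by some $\n_i$. This
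proves (i).

By Proposition~\ref{prop4}, the classes are the sets $\{L_\lambda\}$ if
and only if each indecomposable finite dimensional $\n$-module has type
$\lambda$ for some $\lambda$. By Lemma~\ref{lem5}, this is equivalent
to \eqref{eqN}. Together with Theorem~\ref{thm2}, this proves (ii).
\end{proof}

\begin{remark}\label{rem7}
By the PBW Theorem, which has not been used so far, a finite
dimensional $\n$-module $V$ embeds into $\Ind V$. By
Corollary~\ref{cor3}, the latter lies in $\W$, and in the block
indexed by $I$ if $V\in I$. Hence all blocks are nonzero. It also
follows that, if \eqref{eqN} fails, then some $M\in\W$ differs from
$\bigoplus_\lambda\Gamma_\lambda M$.
\end{remark}

\subsection{Examples}\label{s3.3}

Condition \eqref{eqN} holds when $\n$ is nilpotent, and so for every
Whittaker pair with $\dim\n<\infty$. It also holds for the positive
part $\langle e_1,e_2,\dots\rangle$ of the Virasoro algebra, since each
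of its ideals of finite codimension contains all $e_j$ with $j$ large
(\cite[Subsection~3.3]{MZ}). The next two examples show that $\sim$
need not be equality for a general Whittaker pair.

\begin{example}\label{ex8}
Let $\n$ have the basis $a,b_0,b_1,\dots$ with $[a,b_j]=b_{j+1}$ and
$[b_j,b_k]=0$. Then $\n_i=\langle b_j:j\geq i\rangle$ for $i\geq1$, so
$(\n,\n)$ is a Whittaker pair. The assignment
\begin{displaymath}
a\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
b_j\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad(j\geq0)
\end{displaymath}
defines a module, which is indecomposable since $b_0$ acts by a single
Jordan block. The element $a$ acts on its two composition factors by
$1$ and $0$. Thus two different characters are equivalent.
\end{example}

\begin{example}\label{ex9}
This is a first order version of the evaluation modules in
\cite[Example~12]{MZ}. Let $\g=\widehat{\mathfrak{sl}}_2$, with its
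standard positive part
$\n=\CC e\oplus(\mathfrak{sl}_2\otimes t\CC[t])$. By the Leibniz rule,
\begin{displaymath}
x(t)\cdot(c,y)=\big(0,\;c\,x'(1)+[x(1),y]\big)
\end{displaymath}
makes $\CC\oplus\mathfrak{sl}_2$ an $\n$-module. It has two composition
factors, of dimensions $1$ and $3$. The element $e\otimes(t^2-t)$
annihilates both factors but not the module. So the module is
indecomposable and the two factors are equivalent.
\end{example}

\section{Simple Whittaker modules}\label{s4}

\subsection{A simplicity criterion}\label{s4.1}

For a $\g$-module $M$ and a character $\lambda$ put
\begin{displaymath}
W_\lambda(M)=\{v\in M: av=\lambda(a)v\text{ for all }a\in\n\}.
\end{displaymath}
The simplicity assertions in \cite[Corollaries~38 and~46,
Theorem~49]{BM} rest on the following criterion. Our proof shows that
it does not require \eqref{eqN}.

\begin{proposition}\label{prop10}
Let $(\g,\n)$ be a Whittaker pair and $M$ a $\g$-module with
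$\dim W_\lambda(M)=1$. Then $W_\lambda(M)$ generates a simple
$\g$-submodule of type $\lambda$.
\end{proposition}

\begin{proof}
The submodule has type $\lambda$ by Corollary~\ref{cor3} and
Proposition~\ref{prop4}. So each of its nonzero submodules contains a
copy of $L_\lambda$, and this copy must be the generating line
$W_\lambda(M)$.
\end{proof}

\subsection{Completed Verma modules}\label{s4.2}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a triangular decomposition in the
sense of \cite{MP} and put $\n=\n_+$. We assume that the root spaces
are finite dimensional, as the dimension count in \cite{BM} also
requires. The roots of $\n$ are nonzero elements of a monoid
$Q_+\subset\h^*$ generated by a linearly independent set, and opposite
root spaces have equal dimensions. Let $M(\mu)$ be the Verma module
with highest weight $\mu$. The PBW Theorem gives
\begin{equation}\label{eq2}
\dim M(\mu)_{\mu-\beta}=\dim U(\n)_\beta<\infty,\qquad\beta\in Q_+.
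\end{equation}
A weight vector of $\g/\n$ is annihilated by all but finitely many
$U(\n)_\beta$, and the roots of $\n_i$ have height greater than $i$.
So $(\g,\n)$ is a Whittaker pair. Consider the $\g$-module
$\overline{M(\mu)}=\prod_{\beta\in Q_+}M(\mu)_{\mu-\beta}$.

The next statement contains \cite[Theorems~36 and~39]{BM}. The proofs
of (i) and (iii) are condensed forms of the arguments given there,
which go back to \cite[Theorems~3.8 and~3.9]{Ko}. The pairing in the
proof of (i) is that of Shapovalov \cite{Sh}.

\begin{theorem}\label{thm11}
Let $M(\mu)$ be simple and let $\lambda$ be a character of $\n$.
\begin{enumerate}[(i)]
\item The space $W_\lambda(\overline{M(\mu)})$ is one-dimensional.
\item The submodule $L(\lambda,\mu)$ which it generates is simple.
\item $L(\lambda,\mu)$ and $M(\mu)$ have the same annihilator in $U(\g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a highest weight vector. For $v\in\overline{M(\mu)}$ and
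$u\in U(\n)$ let $f_v(u)$ be its coefficient in $uv$. If
$0\neq v\in M(\mu)_{\mu-\beta}$, then $M(\mu)=U(\n_-)U(\h)U(\n)v$ by
simplicity. So $f_v$ is nonzero on $U(\n)_\beta$, while it vanishes on
all other weight spaces. By \eqref{eq2}, the map $v\mapsto f_v$
identifies $M(\mu)_{\mu-\beta}$ with $(U(\n)_\beta)^*$, and hence
$\overline{M(\mu)}$ with $U(\n)^*$. We have $f_{av}(u)=f_v(ua)$ for
$a\in\n$. Therefore $v\in W_\lambda(\overline{M(\mu)})$ if and only if
$f_v(ua)=\lambda(a)f_v(u)$ for all $u$ and $a$. This says that $f_v$ is
a multiple of the algebra homomorphism $U(\n)\to\CC$ extending
$\lambda$, which proves (i). Proposition~\ref{prop10} now gives (ii).

A two-sided ideal $J$ of $U(\g)$ is stable under $\mathrm{ad}\,\h$, so
it is spanned by weight vectors. Hence $J$ annihilates $L(\lambda,\mu)$
if and only if it annihilates all weight components of all vectors of
$L(\lambda,\mu)$. These components generate the simple module $M(\mu)$.
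As $J$ is two-sided, the last condition is equivalent to $JM(\mu)=0$.
This proves (iii).
\end{proof}

\end{document}
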